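\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.6in,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cG}{\overline{\Gamma_k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Two-point estimates for Lorentzian $\sigma_k$ equations]
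{Two-Point Estimates and Liouville Rigidity\\ for Lorentzian $\sigma_k$ Curvature Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53, 35B50, 35J60, 53C50}
\keywords{Spacelike graph, prescribed curvature, Liouville theorem, critical exponent, two-point maximum principle}

\begin{document}
\begin{abstract}
Shi and Zhang proved that a nonnegative admissible entire spacelike solution of $\sigma_k(A[u])=u^p$ vanishes when $2\le k<n/2$ and $k\le p\le k(n+2)/(n-2k)$. We give a short proof of this theorem and of their universal bounds for the height and the Lorentz factor. A two-point maximum principle bounds the Lorentz factor by a function of the height. Sliding through a family of such functions gives a gradient bound that cannot hold near the supremum of the solution. One argument covers all dimensions and all exponents, the critical one included, and it applies to $k=1$ and $1\le p<k$ as well. The equation is never differentiated, and no regularity theory, integral identity, or blow-up analysis is used.
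\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $1\le k<n$ be integers and let $p>0$. The graph of $u\in C^2(\R^n)$ in Lorentz--Minkowski space $\R^{n,1}$ is spacelike if $|Du|<1$. Its metric, Lorentz factor, and shape operator are then
\begin{equation}\label{eq:shape}
 g=\Id-Du\otimes Du,\qquad W=(1-|Du|^2)^{-1/2},\qquad A[u]=-Wg^{-1}D^2u.
\end{equation}
The sign is that of \cite{SZ}, so concave graphs have nonnegative principal curvatures. Let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G{\aa}rding cone. We consider $C^2$ solutions of
\begin{equation}\label{eq:main}
 \sigma_k(A[u])=u^p\quad\text{in }\R^n,\qquad u\ge0,\quad |Du|<1,\quad A[u]\in\cG.
\end{equation}

The study of entire spacelike hypersurfaces goes back to the Bernstein theorem of Cheng and Yau \cite{CY}. The Euclidean analogue of \eqref{eq:main} is $\sigma_k(-D^2u)=u^p$. It was treated for $k=1$ by Gidas and Spruck \cite{GS} and by Caffarelli, Gidas, and Spruck \cite{CGS}, and for $k\ge2$ by Dai, Fu, Gui, and Qin \cite{DFGQ}. That equation has no positive solution below the exponent $p_*=k(n+2)/(n-2k)$, and has a family of radial solutions, the bubbles, at $p=p_*$.

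In the Lorentzian problem nonexistence persists at $p=p_*$. This was proved by Ma, Wu, Wu, and Yu \cite{MWWY} for $k=1$ and by Shi and Zhang \cite{SZ} for $k\ge2$. Both proofs use a weighted divergence identity and, at the critical exponent in high dimensions, a count of concentration cores. The proof in \cite{SZ} also needs a descent through the Newton tensors, compactness to a bubble, Hessian measures, an expansion at an isolated pole, and a Pohozaev identity.

We prove the following statements by the maximum principle alone. They contain Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{SZ}, where $k\ge2$ and $p\ge k$.

\begin{theorem}[Universal a priori estimates]\label{thm:apriori}
Let $1\le k<n$ and $p>0$, and put $U_*=2+2n5^n$. If $u\in C^2(\R^n)$ solves \eqref{eq:main}, then
\begin{equation}\label{eq:universal}
 u\le U_*,\qquad W\le1+\frac{n-k}{k}\,U_*^{p/k}\,u\qquad\text{in }\R^n.
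\end{equation}
In particular, $W$ is bounded by a constant depending only on $n,k,p$.
\end{theorem}

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let
\begin{equation}\label{eq:range}
 1\le k<\frac n2,\qquad 1\le p\le p_*=\frac{k(n+2)}{n-2k}.
\end{equation}
Then $u\equiv0$ is the only $C^2$ solution of \eqref{eq:main}.
\end{theorem}

\begin{corollary}[Complete immersed hypersurfaces]\label{cor:geometric}
Assume \eqref{eq:range}. Consider a connected, complete, $C^2$ spacelike immersed hypersurface of $\R^{n,1}$ without boundary. Suppose that its height $u$ to the future of a spacelike hyperplane $\mathsf P$ is nonnegative, and that its shape operator, with the sign in \eqref{eq:shape}, satisfies $A\in\cG$ and $\sigma_k(A)=u^p$. Then its image is $\mathsf P$.
\end{corollary}

The proof compares $W$ with a function $\omega$ of the height. The bound $W\le\omega(u)$ says that a certain function $w=\rho(u)$ is $1$-Lipschitz, so we study the maximum of $w(x)-w(y)-|x-y|$. The second derivative test relates the curvatures at $x$ and $y$ through a Riccati equation. If $\omega$ satisfies two differential inequalities, this relation contradicts \eqref{eq:main}. The Hessian at the lower point $y$ is automatically bounded, so the lack of uniform ellipticity causes no trouble when the maximum is localized.

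For $p\le p_*$ an explicit profile, which is that of the bubble when $p=p_*$, satisfies the Euclidean form of the two inequalities. The Lorentzian form leaves some room, and we use it to raise the profile at height zero and to lower it near its top. The dilates of the new profile can be slid down from the trivial bound $|Du|<1$. The last of them forces $u$ to be flatter near its supremum than the equation allows.

Several ideas are borrowed. Bounds for the gradient by a function of the solution are associated with Modica \cite{Modica}. Kr\"oger \cite{Kroger} and Bakry and Qian \cite{BQ} compared the gradient of an eigenfunction with that of a radial model, and then compared the maxima. For the two-point method see Ishii and Lions \cite{IL}, Andrews and Clutterbuck \cite{AC}, and especially Andrews and Xiong \cite{AX}, who derive Modica-type bounds in this way. Sharp bubble-type gradient bounds for critical quasilinear equations appear in Wu, Yan, and Zhu \cite{WYZ}, who build on Zhang \cite{Zhang}, and in He, Sun, and Wang \cite{HSW}. There they come from a differential identity for a $P$-function. From \cite{SZ} we take the use of $2(W-1)$ as the substitute for $|Du|^2$, and our height estimate is a variant of their cap comparison. Lemma~\ref{lem:algebra} is related to the quantitative Newton inequality of \cite[Lemma 2.4]{DFGQ}. No result of these papers is used in the proofs.

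Section~\ref{sec:prelim} contains the algebra and Section~\ref{sec:twopoint} the two-point estimate. Theorem~\ref{thm:apriori} is proved in Section~\ref{sec:apriori}. We construct the profile in Section~\ref{sec:profile} and prove Theorem~\ref{thm:liouville} and Corollary~\ref{cor:geometric} in Section~\ref{sec:liouville}.

\section{Geometric and algebraic preliminaries}\label{sec:prelim}

\subsection{Graph notation and the G{\aa}rding cone}
The matrix $A[u]$ is similar to the symmetric matrix
\begin{equation}\label{eq:hhat}
 \widehat h[u]=-Wg^{-1/2}D^2u\,g^{-1/2}.
\end{equation}
Here $g^{-1/2}$ multiplies $Du$ by $W$ and fixes the vectors orthogonal to $Du$. The trace of $\widehat h[u]$ is $H[u]=-\Div(WDu)$. We write $S\preceq S'$ when $S'-S$ is positive semidefinite, and identify vectors with diagonal matrices.

We use the following classical facts; see \cite{Garding,CNS,Wang} and, for Newton's inequality, \cite{HLP}.
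\begin{enumerate}
\item[(G1)] The symmetric matrices in $\Gamma_k$ form an open convex cone, $\Gamma_k=\cG\cap\{\sigma_k>0\}$, and $\sigma_k^{1/k}$ is concave on $\cG$.
\item[(G2)] If $k\ge2$ and $(a,\kappa)\in\Gamma_k\subset\R\times\R^{n-1}$, then $\kappa\in\Gamma_{k-1}\subset\R^{n-1}$.
\item[(G3)] (Maclaurin) On $\overline{\Gamma_j}\subset\R^l$, the quantity $\bigl(\sigma_i/\binom li\bigr)^{1/i}$ is nonincreasing in $i$ for $1\le i\le j$.
\item[(G4)] (Newton) On all of $\R^{n-1}$, one has $(k+1)(n-k)\sigma_{k-1}\sigma_{k+1}\le k(n-k-1)\sigma_k^2$, where $\sigma_0=1$ and $\sigma_n=0$.
\end{enumerate}
By (G1) and homogeneity, $\sigma_k^{1/k}$ is superadditive on $\cG$. Hence each of the following operations preserves $\cG$ and does not decrease $\sigma_k$ there:
\begin{enumerate}
\item[(M1)] adding a positive semidefinite matrix;
\item[(M2)] replacing the entries $S_{1i}=S_{i1}$, $i\ge2$, by zero.
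\end{enumerate}
Indeed, (M2) averages $S$ with its conjugate under the reflection $e_1\mapsto-e_1$.

\subsection{Comparison with equal transverse curvatures}
Throughout, set
\[
 N=\frac{n-k}{k},\qquad\text{so that}\qquad
 \sigma_k(a,\lambda,\dots,\lambda)=\binom{n-1}{k-1}\lambda^{k-1}(a+N\lambda).
\]
For fixed $a\in\R$ and for $\kappa=(\kappa_2,\dots,\kappa_n)\in\R^{n-1}$, define
\[
 \varphi(\kappa)=\sigma_{k-1}(\kappa),\qquad
 F_i(\kappa)=\frac{\partial\sigma_k(a,\kappa)}{\partial\kappa_i},\qquad
 Q(\kappa)=\sum_{i=2}^nF_i(\kappa)\kappa_i^2-\frac{a^2}{N}\varphi(\kappa).
\]

\begin{lemma}\label{lem:algebra}
Let $\lambda>0$ and $\bar\kappa=(\lambda,\dots,\lambda)$. If $(a,\kappa)\in\Gamma_k$ and $\sigma_k(a,\kappa)=\sigma_k(a,\bar\kappa)$, then
\[
 \varphi(\kappa)\ge\varphi(\bar\kappa),\qquad Q(\kappa)\ge Q(\bar\kappa).
\]
\end{lemma}

\begin{proof}
Write $S_j=\sigma_j(\kappa)$, $\varphi=S_{k-1}$, and $f=\sigma_k(a,\kappa)=a\varphi+S_k>0$. We first show that
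\begin{equation}\label{eq:alg1}
 \varphi\ge\varphi(\bar\kappa),\qquad S_1\ge(n-1)\lambda.
\end{equation}
For $k=1$ both are equalities. For $k\ge2$, use (G2) to define $\mu>0$ by $\varphi=\binom{n-1}{k-1}\mu^{k-1}$. Then (G3) gives $S_1\ge(n-1)\mu$ and $S_k\le\binom{n-1}k\mu^k$, the latter being trivial if $S_k\le0$. Therefore
\[
 \mu^{k-1}(a+N\mu)\ge\lambda^{k-1}(a+N\lambda)>0.
\]
This forces $\mu\ge\lambda$ and proves \eqref{eq:alg1}.

The identity $\sum_i\kappa_i^2\,\partial S_j/\partial\kappa_i=S_1S_j-(j+1)S_{j+1}$, for $j=k-1$ and $j=k$, gives
\[
 \sum_iF_i\kappa_i^2=S_1f-kaS_k-(k+1)S_{k+1}.
\]
By (G4), $(k+1)S_{k+1}\le(k-1/N)S_k^2/\varphi$. Substituting $S_k=f-a\varphi$, we find
\[
 Q(\kappa)\ge S_1f+\Bigl(k-\frac2N\Bigr)af-\Bigl(k-\frac1N\Bigr)\frac{f^2}{\varphi},
\]
with equality for $\kappa=\bar\kappa$. Since $f>0$ and $k\ge1/N$, the right-hand side is nondecreasing in $S_1$ and in $\varphi$. Now apply \eqref{eq:alg1}.
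\end{proof}

\section{The two-point gradient estimate}\label{sec:twopoint}

In this section $1\le k<n$, $p>0$, and $m>0$. A prime denotes differentiation in the height variable $s$.

\subsection{Barriers and the Riccati equation}

\begin{definition}\label{def:barrier}
Let $0\le\vartheta\le1$. Let $\omega\in C^1([0,m])\cap C^2((0,m])$ satisfy $\omega>1$, and put
\[
 a=-\omega',\qquad \Omega=\omega-\omega^{-1}.
\]
We call $\omega$ a \emph{$\vartheta$-barrier} on $[0,m]$ if there is a positive function $\lambda\in C^1((0,m])$ such that, on $(0,m]$,
\begin{gather}
 \sigma_k(a,\lambda,\dots,\lambda)=s^p,\label{eq:B0}\\
 \Bigl(1+\frac\vartheta N\Bigr)a^2+\Omega a'\ge0,\label{eq:B1}\\
 \Omega\lambda'<\lambda(\vartheta\lambda-a).\label{eq:B2}
\end{gather}
\end{definition}

To motivate this, consider a decreasing radial solution with $W=\omega(u)$. Its radial curvature is $a$, its tangential curvature is $\lambda=\sqrt{\omega^2-1}/|x|$, and $\Omega\lambda'=\lambda(\lambda-a)$. Thus \eqref{eq:B2} is a strict form of the radial equation. Condition \eqref{eq:B1} accounts for unequal tangential curvatures, as the next proof shows.

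\begin{lemma}[Riccati comparison]\label{lem:riccati}
Let $\omega$ be a $\vartheta$-barrier on $[0,m]$, let $0\le s_0<s_1\le m$, and let $\kappa_2,\dots,\kappa_n$ solve
\begin{equation}\label{eq:riccati}
 \Omega\kappa_i'=\kappa_i(\vartheta\kappa_i-a)\qquad\text{on }[s_0,s_1].
\end{equation}
If $(a,\kappa)\in\cG$ and $\sigma_k(a,\kappa)\ge s^p$ at $s=s_0$, then $(a,\kappa)\in\Gamma_k$ and $\sigma_k(a,\kappa)>s^p$ at $s=s_1$.
\end{lemma}

\begin{proof}
Put $\Phi(s)=\sigma_k(a(s),\kappa(s))-s^p$. We claim that
\begin{equation}\label{eq:crossing}
 s>0,\quad (a,\kappa)\in\cG,\quad \Phi(s)=0\qquad\Longrightarrow\qquad\Phi'(s)>0.
\end{equation}
At such a point $(a,\kappa)\in\Gamma_k$ by (G1). Euler's identity $a\varphi+\sum_iF_i\kappa_i=ks^p$ and \eqref{eq:riccati} give
\begin{align*}
 \Omega\frac{d}{ds}\sigma_k(a,\kappa)
 &=\Omega a'\varphi(\kappa)+\sum_iF_i(\kappa)\kappa_i(\vartheta\kappa_i-a)\\
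 &=\Bigl[\Omega a'+\Bigl(1+\frac\vartheta N\Bigr)a^2\Bigr]\varphi(\kappa)+\vartheta Q(\kappa)-kas^p.
\end{align*}
The second equality holds also for $\bar\kappa=(\lambda,\dots,\lambda)$, by \eqref{eq:B0}. By \eqref{eq:B1} and Lemma~\ref{lem:algebra}, replacing $\kappa$ with $\bar\kappa$ does not increase the last line. The number
\[
 \bar F=\sum_iF_i(\bar\kappa)=\binom{n-1}{k-1}\lambda^{k-2}\bigl((k-1)(a+N\lambda)+N\lambda\bigr)
\]
is positive. Using \eqref{eq:B2} and then the derivative of \eqref{eq:B0}, we obtain
\[
 \Omega\frac{d}{ds}\sigma_k(a,\kappa)\ge\Omega a'\varphi(\bar\kappa)+\bar F\lambda(\vartheta\lambda-a)
 >\Omega\bigl(a'\varphi(\bar\kappa)+\bar F\lambda'\bigr)=\Omega\,ps^{p-1}.
\]
This proves \eqref{eq:crossing}.

Suppose first that $\Phi(s_0)>0$. As long as $\Phi\ge0$, the curve $(a,\kappa)$ stays in $\Gamma_k$, because $\sigma_k$ vanishes on $\partial\Gamma_k$. By \eqref{eq:crossing}, $\Phi$ has no first zero. So $\Phi>0$ and $(a,\kappa)\in\Gamma_k$ on $[s_0,s_1]$.

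In general, add $\eps>0$ to each $\kappa_i(s_0)$. Since $(0,1,\dots,1)\in\Gamma_k$, superadditivity puts the new initial data in the case just treated. For small $\eps$ the new solution exists on $[s_0,s_1]$, and it converges to $\kappa$ as $\eps\to0$. Hence $\Phi\ge0$ and $(a,\kappa)\in\cG$ on $[s_0,s_1]$. Finally, \eqref{eq:crossing} excludes $\Phi(s_1)=0$.
\end{proof}

\subsection{The maximum-point calculation}
To a barrier $\omega$ we attach the slope $v=\sqrt{1-\omega^{-2}}$. The inequalities $W\le\omega(u)$ and $|Du|\le v(u)$ are equivalent.

\begin{proposition}[Two-point estimate]\label{prop:twopoint}
Let $u\le m$ solve \eqref{eq:main}, let $\omega$ be a $\vartheta$-barrier on $[0,m]$, and put
\[
 L=\sup_{\R^n}\frac{|Du|}{v(u)}.
\]
If $\vartheta L<1$, then $L\le1$.
\end{proposition}

Note that $L$ is finite, since $|Du|<1$ and $v$ has a positive minimum on $[0,m]$.

\begin{proof}
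Set
\[
 \zeta=\omega v=\sqrt{\omega^2-1},\qquad\rho(s)=\int_0^s\frac{dt}{v(t)},\qquad w=\rho(u).
\]
Then $w\in C^2(\R^n)$, $0\le w\le\rho(m)$, and $\sup|Dw|=L$. Since $vv'=-a\omega^{-3}$,
\begin{equation}\label{eq:Dw}
 Du=vDw,\qquad -D^2u=-vD^2w+a\omega^{-3}Dw\otimes Dw,
\end{equation}
with the coefficients evaluated at $u$. At a point where $Dw=e_1$, formula \eqref{eq:hhat} becomes
\begin{equation}\label{eq:hw}
 \widehat h[u]=a\,e_1\otimes e_1+\zeta J(-D^2w)J,\qquad J=\diag(\omega,1,\dots,1).
\end{equation}
Suppose that $L>1$.

\step{Step 1: the maximum point.}
The function $w$ is not $1$-Lipschitz. So there is $\delta>0$ such that, for all small $\eps>0$,
\[
 w(x)-w(y)-|x-y|-\eps|y|^2
\]
has a maximum of size at least $\delta$, attained at some $(x_\eps,y_\eps)$. Put $r_\eps=|x_\eps-y_\eps|$. Then $\eps|y_\eps|^2\le\rho(m)$, so $\eps y_\eps\to0$, and
\begin{equation}\label{eq:distance}
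 \delta+r_\eps\le w(x_\eps)-w(y_\eps)\le\min\{Lr_\eps,\rho(m)\}.
\end{equation}
In particular $\delta/L\le r_\eps\le\rho(m)$. For each $\eps$, use an orthonormal basis with $e_1=(x_\eps-y_\eps)/r_\eps$, and let $\xi^\perp$ be the part of a vector $\xi$ orthogonal to $e_1$. Write $X_\eps=-D^2w(x_\eps)$ and $Y_\eps=-D^2w(y_\eps)$. The first and second derivative tests give
\begin{gather}
 Dw(x_\eps)=e_1,\qquad Dw(y_\eps)=e_1-2\eps y_\eps,\label{eq:first}\\
 X_\eps(\xi,\xi)\ge Y_\eps(\eta,\eta)-\frac{|\xi^\perp-\eta^\perp|^2}{r_\eps}-2\eps|\eta|^2
 \qquad(\xi,\eta\in\R^n).\label{eq:second}
\end{gather}

\step{Step 2: the lower point.}
Taking $\xi=0$ in \eqref{eq:second} bounds $Y_\eps$ from above. By \eqref{eq:Dw} and \eqref{eq:first}, $|Du(y_\eps)|$ stays away from $1$, and so $\widehat h[u](y_\eps)$ is bounded from above. Its trace is nonnegative, so it is bounded. Hence $Y_\eps$ is bounded as well. Along a sequence $\eps\to0$,
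\[
 Y_\eps\to Y,\qquad r_\eps\to r>0,\qquad u(y_\eps)\to s_0,\qquad u(x_\eps)\to s_1.
\]
By \eqref{eq:distance}, $0<\rho(s_1)-\rho(s_0)\le Lr$. After a fixed rotation of $e_1^\perp$, the restriction of $Y$ to $e_1^\perp$ is $\diag(b_2,\dots,b_n)$. Inequality \eqref{eq:second} with $\xi=0$ yields
\[
 Y_{11}\le0,\qquad b_i\le1/r.
\]
The matrices $\widehat h[u](y_\eps)$ converge to $a\,e_1\otimes e_1+\zeta JYJ$, with coefficients evaluated at $s_0$. This limit lies in $\cG$, and its $\sigma_k$ equals $s_0^p$. Applying (M2) and then (M1), we get
\begin{equation}\label{eq:initial}
 (a,\zeta b_2,\dots,\zeta b_n)\in\cG,\qquad\sigma_k(a,\zeta b_2,\dots,\zeta b_n)\ge s_0^p\qquad\text{at }s=s_0.
\end{equation}

\step{Step 3: transport to the upper point.}
For $s_0\le s\le s_1$ define
\[
 \tau(s)=\vartheta\bigl(\rho(s)-\rho(s_0)\bigr),\qquad\kappa_i(s)=\frac{\zeta(s)\,b_i}{1-\tau(s)b_i}.
\]
The hypothesis gives $0\le\tau\le\vartheta Lr<r$, so the denominators are positive. Since $\zeta'/\zeta=-a/\Omega$ and $\tau'/\zeta=\vartheta/\Omega$, the functions $\kappa_i$ solve \eqref{eq:riccati}. By \eqref{eq:initial} and Lemma~\ref{lem:riccati},
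\begin{equation}\label{eq:final}
 (a,\kappa)(s_1)\in\Gamma_k,\qquad\sigma_k\bigl((a,\kappa)(s_1)\bigr)>s_1^p.
\end{equation}

Let $\tau_1=\tau(s_1)$. Given $\xi$, choose $\eta_1=0$ and $\eta_i=\xi_i/(1-\tau_1b_i)$ for $i\ge2$ in \eqref{eq:second}. Then $\xi_i-\eta_i=-\tau_1b_i\eta_i$. Using $\tau_1<r$, we find, uniformly for $|\xi|=1$,
\[
 X_\eps(\xi,\xi)\ge\sum_{i\ge2}\Bigl(b_i-\frac{\tau_1^2b_i^2}{r}\Bigr)\eta_i^2-o(1)
 \ge\sum_{i\ge2}\frac{b_i\,\xi_i^2}{1-\tau_1b_i}-o(1).
\]
By \eqref{eq:hw} and \eqref{eq:first}, it follows that
\[
 \widehat h[u](x_\eps)\succeq\diag\bigl(a(s_1),\kappa(s_1)\bigr)-o(1)\Id.
\]
Now \eqref{eq:final} and (M1) show that $\liminf\sigma_k(\widehat h[u](x_\eps))>s_1^p$. But $\sigma_k(\widehat h[u](x_\eps))=u(x_\eps)^p\to s_1^p$, a contradiction.
\end{proof}

\section{Universal height and spacelikeness bounds}\label{sec:apriori}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
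\step{Step 1: the height.}
By (G3), $H[u]\ge u^{p/k}$. Suppose that $u(x_0)=R+1$ with $R>0$. Since $|Du|<1$, we have $u\ge1$, and hence $H[u]\ge1$, on $\overline{B_R(x_0)}$. Define a smooth spacelike function by
\[
 V(x)=\int_{|x-x_0|}^{2R}\frac{y(r)\,dr}{\sqrt{1+y(r)^2}},\qquad
 y(r)=\frac r{2n}\Bigl(1+\frac{r^2}{R^2}\Bigr)^{-n}.
\]
With $r=|x-x_0|$,
\[
 H[V]=r^{1-n}\frac{d}{dr}(r^{n-1}y)=\frac12\Bigl(1-\frac{r^2}{R^2}\Bigr)\Bigl(1+\frac{r^2}{R^2}\Bigr)^{-n-1}.
\]
This is at most $1/2$ for $r\le R$ and negative for $r>R$. Thus $H[V]<H[u]$ everywhere. At a local minimum of $u-V$ we would have $Du=DV$ and $D^2u\succeq D^2V$, hence $H[u]\le H[V]$. So the minimum of $u-V$ over $\overline{B_{2R}(x_0)}$ is attained on the boundary, where $V=0\le u$.

Put $c_n=2n5^n$. Since $y\ge r/c_n$ on $[0,2R]$,
\[
 R+1=u(x_0)\ge V(x_0)\ge\int_0^{2R}\frac{r\,dr}{\sqrt{c_n^2+r^2}}\ge2R-c_n.
\]
Therefore $u(x_0)\le2+c_n=U_*$.

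\step{Step 2: the Lorentz factor.}
Fix $\eps>0$ and a constant $\lambda>U_*^{p/k}$. On $[0,U_*]$ put
\[
 a(s)=\frac{s^p}{\binom{n-1}{k-1}\lambda^{k-1}}-N\lambda,\qquad\omega(s)=1+\eps-\int_0^sa(t)\,dt.
\]
Then \eqref{eq:B0} holds and $a'>0$. Also $a<0$, because $\binom{n-1}k\lambda^k>U_*^p$. Hence $\omega$ is a $0$-barrier. For $\vartheta=0$ the condition $\vartheta L<1$ in Proposition~\ref{prop:twopoint} is automatic, so
\[
 W\le\omega(u)\le1+\eps+N\lambda u.
\]
Let $\eps\downarrow0$ and $\lambda\downarrow U_*^{p/k}$.
\end{proof}

\section{Construction of the profile}\label{sec:profile}

From now on we assume \eqref{eq:range}. We look for barriers of the form $\omega=1+\psi$. Then
\begin{equation}\label{eq:gain}
 \Omega=\frac{2\psi}{G(\psi)},\qquad G(y)=\frac{2+2y}{2+y}.
\end{equation}
The function $G$ is increasing and $G(0)=1$. Replacing $G$ by $1$ gives the Euclidean form of \eqref{eq:B1} and \eqref{eq:B2}, which we solve first.

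\subsection{The model system}
Define
\begin{equation}\label{eq:parameters}
 \beta=\frac{Np-1}{n-k+1}>0,\qquad d=\frac{\beta+1}N,\qquad\vartheta_0=\frac{2\beta}{(N+1)d},\qquad c=\binom nk^{-1/k}.
\end{equation}
Since $k(N+1)=n$, these numbers satisfy
\begin{equation}\label{eq:relations}
 p=k\beta+d,\qquad\frac{2p}d=2+n\vartheta_0,\qquad0<\vartheta_0\le1.
\end{equation}
The inequality $\vartheta_0\le1$ is equivalent to $\beta\le n/(n-2k)$, that is, to $p\le p_*$. This is the only use of the upper bound for $p$.

Consider the system
\begin{equation}\label{eq:system}
 \lambda'=\frac{\beta\lambda}{s+\ell},\qquad\ell'=\frac{pz}{s(1-z)}\,\ell,\qquad\text{where }z=\frac{c^ks^p}{\lambda^k},
\end{equation}
and attach to a solution the functions
\begin{equation}\label{eq:psi}
 \psi=\frac1d(s+\ell)\lambda(1-z),\qquad a=\lambda\bigl((N+1)z-N\bigr).
\end{equation}
The formula for $a$ is equivalent to \eqref{eq:B0}. On $(0,1)$ there is the explicit solution
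\begin{equation}\label{eq:base}
 \ell_0=0,\qquad\lambda_0=cs^\beta,\qquad z_0=s^d,\qquad\psi_0=\frac cd\,s^{\beta+1}(1-s^d).
\end{equation}

\begin{lemma}\label{lem:model}
Let $(\lambda,\ell)$ solve \eqref{eq:system} on an interval where $s>0$, $\lambda>0$, $\ell\ge0$, and $z<1$. Then $\psi>0$, $a=-\psi'$, $a<\lambda$, and
\begin{equation}\label{eq:euclid}
 \Bigl(1+\frac1N\Bigr)a^2+2\psi a'>0,\qquad 2\psi\lambda'\le\lambda(\lambda-a).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\psi>0$ and $\lambda-a=(N+1)\lambda(1-z)>0$. From $z'=z(p/s-k\lambda'/\lambda)$ and $p=k\beta+d$ we get $(s+\ell)z'=dz+(1-z)\ell'$. Hence
\[
 \psi'=\frac\lambda d\bigl[(\beta+1)(1-z)-dz\bigr]=-a.
\]
Next,
\[
 2\psi\lambda'=\frac{2\beta}d\lambda^2(1-z)=\vartheta_0\lambda(\lambda-a),
\]
which gives the second inequality in \eqref{eq:euclid}. For the first, differentiate $a$:
\[
 a'=(N+1)\frac{pz\lambda}s-\bigl(N+(n-N-1)z\bigr)\lambda'.
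\]
Using $\ell\ge0$ and \eqref{eq:relations}, we obtain
\[
 \frac{(1+1/N)a^2+2\psi a'}{(N+1)\lambda^2}
 \ge\frac{((N+1)z-N)^2}N-\vartheta_0(1-z)\bigl(N+(n-N-1)z\bigr)+(2+n\vartheta_0)z(1-z).
\]
Multiplying the square by $\vartheta_0\le1$ does not increase the right-hand side. In view of the identity
\[
 \frac{((N+1)z-N)^2}N-(1-z)\bigl(N+(n-N-1)z\bigr)=\frac{z^2}N-(n+1)z(1-z),
\]
the right-hand side is thus at least $\vartheta_0z^2/N+(2-\vartheta_0)z(1-z)>0$.
\end{proof}

The profile $\psi_0$ vanishes at $s=0$, whereas a barrier must exceed $1$ there. Nearby solutions of \eqref{eq:system} do not have this defect.

\begin{lemma}\label{lem:lift}
For $\eps>0$, the solution $(\lambda_\eps,\ell_\eps)$ of \eqref{eq:system} with $\lambda_\eps(\frac12)=\lambda_0(\frac12)$ and $\ell_\eps(\frac12)=\eps$ exists on $(0,\frac12]$, and there $\ell_\eps>0$ and $z_\eps\le s^d$. It satisfies
\[
 \lambda_\eps\in C^1([0,\tfrac12]),\qquad\psi_\eps\in C^2([0,\tfrac12]),\qquad\lambda_\eps(0)>0,\qquad\psi_\eps(0)>0.
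\]
Moreover, $\psi_\eps\to\psi_0$ in $C^2([\frac14,\frac12])$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Solve backward from $s=\frac12$, and drop the subscript. The equation for $\ell$ is linear and homogeneous, so $\ell>0$. Thus $0<\lambda'/\lambda\le\beta/s$, which gives $cs^\beta\le\lambda\le c2^{-\beta}$ and $z\le s^d\le2^{-d}$. Consequently
\[
 0\le\frac{\ell'}\ell\le\frac{p\,s^{d-1}}{1-2^{-d}}.
\]
These bounds continue the solution to $(0,\frac12]$. The last one is integrable at $0$, so $\ell$ has a positive limit there. Then $\lambda'/\lambda=\beta/(s+\ell)$ is continuous on $[0,\frac12]$. It follows that $\lambda\in C^1([0,\frac12])$, $\lambda(0)>0$, and $\psi(0)=\ell(0)\lambda(0)/d>0$. As $p\ge1$, the functions $z$ and $a=-\psi'$ also belong to $C^1([0,\frac12])$. The convergence follows from smooth dependence on the initial data.
\end{proof}

\subsection{Gluing}
We join $\psi_\eps$ to $\psi_0-\eps$. The strict inequality $G>1$ absorbs the error made in the transition.

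\begin{proposition}[The profile]\label{prop:profile}
For each $\mu>0$ there are $T,\vartheta\in(0,1)$ and functions $\psi\in C^2([0,T])$, $\lambda\in C^1([0,T])$ with the following properties, where $a=-\psi'$.
\begin{enumerate}
\item[(i)] $\psi>0$ on $[0,T)$, $\psi(T)=0$, and $a(T)>0$.
\item[(ii)] On $[0,T]$, one has $\lambda>0$, equation \eqref{eq:B0} holds, and
\begin{equation}\label{eq:strict}
 a<\vartheta\lambda,\qquad
 G(\mu\psi)\Bigl(1+\frac\vartheta N\Bigr)a^2+2\psi a'>0,\qquad
 2\psi\lambda'<G(\mu\psi)\lambda(\vartheta\lambda-a).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness of $[0,T]$, it suffices to obtain \eqref{eq:strict} with $\vartheta=1$. By \eqref{eq:base}, for small $\eps>0$ the function $\psi_0-\eps$ has exactly one zero $T$ in $[\frac12,1)$, is positive on $[\frac12,T)$, and has negative derivative at $T$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ near $(-\infty,\frac14]$ and $1$ near $[\frac12,\infty)$. On $[0,T]$ put
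\[
 \psi=(1-\chi)\psi_\eps+\chi(\psi_0-\eps).
\]
Let $\lambda=\lambda_\eps$ on $[0,\frac14]$ and $\lambda=\lambda_0$ on $[\frac12,T]$. On $[\frac14,\frac12]$ define $\lambda$ by \eqref{eq:B0}, which reads
\[
 a=(N+1)c^ks^p\lambda^{1-k}-N\lambda.
\]
The right-hand side has negative derivative in $\lambda>0$, and $\psi\to\psi_0$ in $C^2([\frac14,\frac12])$. By the implicit function theorem, for small $\eps$ there is a unique positive solution, and $\lambda\to\lambda_0$ in $C^1([\frac14,\frac12])$. By uniqueness the three pieces form a $C^1$ function. Property (i) holds for small $\eps$. We check \eqref{eq:strict} with $\vartheta=1$ on each interval.

On $[0,\frac14]$ we have $a<\lambda$ and $G(\mu\psi)>1$, so \eqref{eq:euclid} implies \eqref{eq:strict}. At $s=0$ we use here the non-strict limit of \eqref{eq:euclid}, together with $a(0)=-N\lambda(0)\ne0$.

On $[\frac14,\frac12]$ the pair $(\psi_0,\lambda_0)$ satisfies \eqref{eq:strict} for the same reason. The inequalities are strict and the interval is compact, so they persist for small $\eps$.

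On $[\frac12,T]$ the functions $a$ and $\lambda$ are those of the solution \eqref{eq:base}, while $0\le\psi<\psi_0$. Since $\lambda'>0$,
\[
 2\psi\lambda'<2\psi_0\lambda'\le\lambda(\lambda-a).
\]
Also,
\[
 \Bigl(1+\frac1N\Bigr)a^2+2\psi a'
 =\frac\psi{\psi_0}\Bigl[\Bigl(1+\frac1N\Bigr)a^2+2\psi_0a'\Bigr]+\frac\eps{\psi_0}\Bigl(1+\frac1N\Bigr)a^2.
\]
Both terms are nonnegative. The first is positive for $s<T$, and the second is positive at $s=T$. As $a<\lambda$ and $G\ge1$, this proves \eqref{eq:strict}.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

\subsection{The gradient near the supremum}
The next lemma does not require the supremum to be attained.

\begin{lemma}\label{lem:top}
Let $u$ solve \eqref{eq:main} with $m=\sup u\in(0,\infty)$. Suppose that, for some $b,\delta>0$,
\[
 |Du|^2\le2b(m-u)\qquad\text{on }\{u>m-\delta\}.
\]
Then $m^p\le\binom nkb^k$.
\end{lemma}

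\begin{proof}
Fix $b_1>b$ and $0<r<\min\{\delta/2,m/2,1/b_1\}$. Choose $x_0$ such that
\[
 u(x_0)>m-r,\qquad\sqrt{m-u(x_0)}+r\sqrt{b/2}<r\sqrt{b_1/2}.
\]
On $\overline{B_r(x_0)}$ we have $u>m-2r$, because $|Du|<1$. There the hypothesis gives $|D\sqrt{m+\eps-u}|\le\sqrt{b/2}$ for all $\eps>0$. Integrating along radii and letting $\eps\to0$, we get $m-u<b_1r^2/2$ on $\partial B_r(x_0)$.

The function $u+\frac{b_1}2|x-x_0|^2$ therefore exceeds $m$ on $\partial B_r(x_0)$ and is at most $m$ at $x_0$. At an interior minimum point, $|Du|\le b_1r$ and $-D^2u\preceq b_1\Id$. Hence $\widehat h[u]\preceq W^3b_1\Id$ at that point, and (M1) gives
\[
 (m-2r)^p\le\binom nkb_1^k\,(1-b_1^2r^2)^{-3k/2}.
\]
Let $r\downarrow0$ and then $b_1\downarrow b$.
\end{proof}

\subsection{Completion of the Liouville theorem}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Suppose that $u\not\equiv0$. By Theorem~\ref{thm:apriori}, $m=\sup u\in(0,\infty)$. Take $T,\vartheta,\psi,\lambda,a$ from Proposition~\ref{prop:profile} with $\mu=m^{1+p/k}$, and put $t_0=m/T>m$.

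\step{Step 1: a family of barriers.}
For $t\ge t_0$ and $0\le s\le m$, set
\[
 \omega_t(s)=1+t^{1+p/k}\psi(s/t),\qquad\lambda_t(s)=t^{p/k}\lambda(s/t).
\]
If $t>t_0$, then $\omega_t>1$ on $[0,m]$. Since $-\omega_t'(s)=t^{p/k}a(s/t)$, equation \eqref{eq:B0} is preserved. By \eqref{eq:gain}, conditions \eqref{eq:B1} and \eqref{eq:B2} for $\omega_t$ become
\[
 G(t^{1+p/k}\psi)\Bigl(1+\frac\vartheta N\Bigr)a^2+2\psi a'\ge0,\qquad
 2\psi\lambda'<G(t^{1+p/k}\psi)\lambda(\vartheta\lambda-a),
\]
with all functions evaluated at $s/t$. These follow from \eqref{eq:strict}, because $G$ is increasing and $t^{1+p/k}\ge\mu$. Thus $\omega_t$ is a $\vartheta$-barrier on $[0,m]$ for every $t>t_0$, with the same $\vartheta<1$.

\step{Step 2: sliding.}
Let $v_t=\sqrt{1-\omega_t^{-2}}$ and
\[
 L(t)=\sup_{\R^n}\frac{|Du|}{v_t(u)}\qquad(t>t_0).
\]
The function $v_t(s)$ is positive and continuous on $(t_0,\infty)\times[0,m]$, so $L$ is continuous. Since $\psi(0)>0$, we have $v_t\to1$ uniformly on $[0,m]$ as $t\to\infty$. Together with $|Du|<1$, this gives $L(t)<1/\vartheta$ for large $t$.

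By Proposition~\ref{prop:twopoint}, $L$ takes no value in the interval $(1,1/\vartheta)$. The intermediate value theorem now shows that $L(t)\le1$ for all $t>t_0$. Letting $t\downarrow t_0$, we obtain $W\le\omega_{t_0}(u)$. Hence
\begin{equation}\label{eq:sharp}
 |Du|^2=1-W^{-2}\le2(W-1)\le2\bigl(\omega_{t_0}(u)-1\bigr)\qquad\text{in }\R^n.
\end{equation}

\step{Step 3: the contradiction.}
We have $\omega_{t_0}(m)=1$. Put $b_0=-\omega_{t_0}'(m)=t_0^{p/k}a(T)$. By Proposition~\ref{prop:profile}, $0<b_0<\lambda_{t_0}(m)$, and so
\[
 \binom nkb_0^k<\sigma_k\bigl(b_0,\lambda_{t_0}(m),\dots,\lambda_{t_0}(m)\bigr)=m^p.
\]
Choose $b>b_0$ with $\binom nkb^k<m^p$. By \eqref{eq:sharp}, $|Du|^2\le2b(m-u)$ wherever $u$ is close enough to $m$. This contradicts Lemma~\ref{lem:top}.
\end{proof}

\begin{remark}
For $p=p_*$ one has $\vartheta_0=1$, and $|Du|^2=2\psi_0(u)$ holds on the Euclidean bubble of height one. The strict inequality $G>1$, used in Proposition~\ref{prop:profile}, is what separates the Lorentzian equation from the Euclidean one at this exponent.
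\end{remark}

\subsection{Geometric consequence}
The reduction to a graph is standard; compare \cite{CY,SZ}.

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
Choose Lorentz coordinates in which $\mathsf P=\R^n\times\{0\}$ and $u$ is the time coordinate. Let $\pi$ be the spatial projection of the immersion and $g$ the induced metric. The pullback of the Euclidean metric by $\pi$ is $g+du^2\ge g$. It is therefore a complete Riemannian metric, for which $\pi$ is a local isometry. A local isometry from a complete manifold to a connected manifold is a covering map \cite[Chapter 7, Lemma 3.3]{doCarmo}. As $\R^n$ is simply connected, $\pi$ is a diffeomorphism. The hypersurface is thus the graph of a solution of \eqref{eq:main}, and Theorem~\ref{thm:liouville} gives $u\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

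\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. \textbf{349} (2019), 1151--1197.

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. \textbf{155} (2000), 98--153.

\bibitem{CGS} L. Caffarelli, B. Gidas, and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces}, Ann. of Math. (2) \textbf{104} (1976), 407--419.

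\bibitem{DFGQ} W. Dai, J. Fu, C. Gui, and G. Qin, \emph{Optimal rigidity results for the $k$-Hessian equation of Lane--Emden type}, arXiv:2608.04422.

\bibitem{doCarmo} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{Garding} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HSW} J. He, L. Sun, and Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

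\bibitem{Kroger} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.

\bibitem{MWWY} X.-N. Ma, T. Wu, W. Wu, and B. Yu, \emph{Liouville rigidity and universal spacelikeness estimates for a Lorentzian prescribed mean curvature equation}, arXiv:2608.07231.

\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{SZ} S. Shi and Y. Zhang, \emph{Universal spacelikeness estimates and Liouville rigidity for Lorentzian $\sigma_k$ curvature equations}, arXiv:2609.25170.

\bibitem{Wang} X.-J. Wang, \emph{The $k$-Hessian equation}, in: Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\bibitem{WYZ} T. Wu, J. Yan, and H. Zhu, \emph{The $m$-Laplace equation with a gradient term II: classification in the second critical case}, arXiv:2609.33583.

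\bibitem{Zhang} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}
\end{document}
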